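\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title{Spectral and scattering theory for elastic bodies with cusps}
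\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator of linear elasticity with traction-free boundary conditions in a bounded anisotropic body having a cusp of thickness of order $r^m$ at distance $r$ from the tip. The cusp is a peak with $m\geq2$ and an arbitrary Lipschitz cross-section, or a beak with $m>2$. Such cusps are known to create essential spectrum. We determine its type. The singular continuous spectrum is empty, the eigenvalues can accumulate only at explicit thresholds and at infinity, and the limiting absorption principle holds. For $m>2$ the absolutely continuous spectrum is $[0,\infty)$; in three dimensions its multiplicity is $2$ for a peak and infinite for a beak. We also prove asymptotic completeness with respect to the Euler--Bernoulli beam or the Kirchhoff plate. It follows that all the energy of a solution orthogonal to the trapped modes goes into the tip. This establishes the acoustic black hole effect for the exact equations of elasticity.
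\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
Flexural waves of a given frequency in a beam of thickness $h(z)$ travel with speed proportional to $h(z)^{1/2}$. If $h(z)=z^m$ and $m\geq2$, then $\int h^{-1/2}dz$ diverges at $z=0$. In the ray approximation a wave therefore never reaches the tip and never comes back. This observation of M.~A.~Mironov \cite{Mi} underlies the dampers known as acoustic, or vibration, black holes; see \cite{Kr}. It is natural to ask whether the effect persists in the exact theory of elasticity, where the thin part is attached to a massive body and also carries longitudinal, torsional and higher modes.

The spectral study of this question was begun by S.~A.~Nazarov \cite{Na}. He showed that a bounded body with a free boundary has continuous spectrum if it has a sufficiently sharp peak, while the spectrum is discrete otherwise. The critical exponent is $m=2$. For supersharp peaks, $m>2$, F.~L.~Bakharev and Nazarov \cite{BN} proved that the continuous spectrum fills $[0,\infty)$. The critical case was studied by V.~A.~Kozlov and Nazarov \cite{KN1,KN2}, who described the continuous spectrum and constructed radiation conditions and a scattering matrix at a fixed frequency. G.~Cardone, Nazarov and J.~Taskinen \cite{CNT} found a criterion for the existence of essential spectrum for beaks, where the body is thin in only one direction.

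For $m>2$ these results concern the spectrum as a set. As far as we know, it has remained open whether there is an absolutely continuous component, whether there is a singular continuous one, and whether the eigenvalues can be dense. These are the properties that decide the fate of a wave for large times. For the scalar Neumann Laplacian in infinite horns, questions of this kind were treated by E.~B.~Davies and B.~Simon \cite{DS}.

\medskip

{\bf 1.2.}
Our aim is to answer these questions and to prove asymptotic completeness. We write points of $\R^{p+q}$ as $(y,z)$ with $y\in\R^p$, $z\in\R^q$, and consider two geometries:
\[
\text{a \emph{peak}: } p\geq1,\ q=1,\ K=(0,\infty);\qquad
\text{a \emph{beak}: } p=1,\ q\geq2,\ K=\R^q\setminus\{0\}.
\]
Put $K_r=\{z\in K:|z|<r\}$. Let $\omega\subset\R^p$ be a bounded Lipschitz domain with $\int_\omega Y\,dY=0$. Let $h:K_1\to\R$ and $g:K_1\to\R^p$ be smooth and satisfy
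\begin{equation}\label{hg}
h(z)\geq c|z|^m,\qquad |\nabla^lh(z)|+|\nabla^lg(z)|\leq C_l|z|^{m-l},\quad l=0,1,\dots .
\end{equation}
The cusp is the set
\[
\Pi_r=\{(y,z):\ z\in K_r,\ y\in g(z)+h(z)\omega\}.
\]
The body $\Omega$ is a bounded domain which coincides with $\Pi_1$ near the origin and is Lipschitz near every other boundary point. The peaks $\{z^{-m}y\in\omega'\}$ of \cite{Na,BN} are included, and $p=q=1$ is a wedge in plane strain. A beak with $q=2$ describes, for instance, a plate with a pit whose thickness vanishes at one point.

\begin{assumption}\label{ass}
One of the following holds:
\begin{enumerate}[\rm(a)]
\item the cusp is a peak and $m>2$;
\item the cusp is a peak, $m=2$, and $z^{-2}h(z)$ is smooth up to $z=0$ and equals $1$ there;
\item the cusp is a beak, $m>2$, and $h$ is homogeneous of degree $m$.
\end{enumerate}
\end{assumption}

The elasticity tensor $\mathbf C$ is a real symmetric operator on symmetric matrices. We suppose that it is measurable, bounded and uniformly positive on $\Omega$, and constant near the origin. The density is $1$. Put $\ep(v)=(\nabla v+\nabla v^\top)/2$. Let $A$ be the self-adjoint operator in $\cH=L^2(\Omega;\C^{p+q})$ associated with the closed form
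\[
\mathfrak a[v]=\int_\Omega\mathbf C\ep(v):\overline{\ep(v)}\,dy\,dz,\qquad
\cV=\{v\in\cH:\ep(v)\in L^2\}.
\]
(Nothing below changes if $\cV$ is replaced by the closure of $H^1(\Omega)$ in $\cV$.)

We need the flexural rigidity $\cD$. Indices $j,k$ refer to the variables $y$, and $\alpha,\beta$ refer to $z$. Let $\kappa=(\kappa_{j\alpha\beta})$ be real and symmetric in $\alpha,\beta$, let $\Theta$ be a real skew $p\times p$ matrix (so $\Theta=0$ if $p=1$), and let $X\in H^1(\omega;\R^{p+q})$. Define a symmetric matrix function $e=e(\kappa,\Theta,X)$ of $Y\in\omega$ by
\begin{equation}\label{e}
2e_{jk}=\pa_jX_k+\pa_kX_j,\quad 2e_{j\alpha}=\pa_jX_\alpha+(\Theta Y)_j,\quad
e_{\alpha\beta}=-\sum_jY_j\kappa_{j\alpha\beta}.
\end{equation}
With the value of $\mathbf C$ at the tip, set
\begin{equation}\label{D}
\cD\kappa\cdot\kappa=\min_{\Theta,X}\ |\omega|^{-1}\int_\omega\mathbf Ce:e\,dY .
\end{equation}
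For a peak, $\cD$ is a positive $p\times p$ matrix. Let $d_1,\dots,d_p$ be its eigenvalues. The set of \emph{thresholds} is
\[
\cT=\{0\}\ \text{ if } m>2,\qquad
\cT=\big\{\lambda_j=d_j(p+\tfrac12)^2(p+\tfrac32)^2:\ 1\leq j\leq p\big\}\ \text{ if } m=2 .
\]
Fix a small $r_0$. On $\Pi_{r_0}$ put $\Lambda=|z|^{1-m/2}$ if $m>2$ and $\Lambda=|\ln z|$ if $m=2$. On the rest of $\Omega$ put $\Lambda=1$. This weight is comparable to the travel time of flexural waves.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. Then:
\begin{enumerate}[\rm(i)]
\item The essential spectrum of $A$ is $[\min\cT,\infty)$, and the singular continuous spectrum is empty. The eigenvalues outside $\cT$ have finite multiplicity and can accumulate only at $\cT$ and at infinity.
\item Let $s>1/2$. The operators $\Lambda^{-s}(A-\lambda\mp i\epsilon)^{-1}\Lambda^{-s}$ converge weakly as $\epsilon\to+0$ for every $\lambda$ which is neither a threshold nor an eigenvalue. They are uniformly bounded on compact sets of such $\lambda$.
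\item The absolutely continuous spectrum is $[\min\cT,\infty)$. Its multiplicity is $p$ in case {\rm(a)} and infinite in case {\rm(c)}. In case {\rm(b)} its multiplicity at $\lambda$ is the number of $j$ with $\lambda_j<\lambda$.
\end{enumerate}
\end{theorem}

Embedded eigenvalues do occur; see Remark~\ref{emb}. In case (b) the location of the essential spectrum is not new, and (ii) is close to the stationary theory of \cite{KN1,KN2}. We include this case because it needs no separate argument.

To describe the evolution, put $d\mu=|\omega|h^pdz$. Let $\cH_0=L^2(K_{r_0},\mu;\C^p)$ for a peak and $\cH_0=L^2(K,\mu)$ for a beak. Define $J:\cH_0\to\cH$ by $(Jw)(y,z)=(w(z),0)$ on $\Pi_{r_0}$ and $Jw=0$ elsewhere. The Euler--Bernoulli beam and the Kirchhoff plate correspond to the expression
\begin{equation}\label{B}
(\cB w)_j=h^{-p}\sum_{\alpha,\beta}\pa_\alpha\pa_\beta\big(h^{p+2}(\cD\nabla^2w)_{j\alpha\beta}\big).
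\end{equation}
In Section~4 we associate with it a self-adjoint operator $B$ in $\cH_0$. For a beak, $B$ is the Friedrichs extension of $\cB$. For a peak, $B$ is the constant coefficient part of $\cB$ in the variable
\begin{equation}\label{x}
x=x(z)=\int_z^{r_0}h(s)^{-1/2}ds .
\end{equation}
Let $\cH^{(ac)}$ be the absolutely continuous subspace of $A$.

\begin{theorem}\label{wave}
Under Assumption~\ref{ass} the wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{it\sqrt A}Je^{-it\sqrt B}
\]
exist and map $\cH_0$ unitarily onto $\cH^{(ac)}$. Moreover, $AW_\pm=W_\pm B$.
\end{theorem}

\begin{corollary}\label{hole}
Let $u_{tt}+Au=0$, where $u(0)\in\cV$ and $u_t(0)\in\cH$ are orthogonal to all eigenvectors of $A$. Then, for every $r\in(0,r_0)$, the energy of $u(t)$ in $\Omega\setminus\Pi_r$ tends to zero as $|t|\to\infty$.
\end{corollary}

The total energy is conserved, so all of it goes into the tip. In case (a) we also find the asymptotic shape of the wave; see Theorem~\ref{shape}. We do not treat beaks with $m=2$, where the curvature of the middle surface enters the leading term, or cuspidal edges of three-dimensional bodies. We also do not decide whether eigenvalues can accumulate at a threshold.

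\medskip

{\bf 1.3.}
The proof compares the resolvents $R=(A+1)^{-1}$ and $R_0=(B+1)^{-1}$. The relative error of the beam or plate approximation is the ratio of the thickness to the wavelength, that is, $h^{1/2}$. Since $h^{1/2}|dx|=dz$, this error is integrable with respect to the travel time. Dimension reduction thus produces a \emph{short-range} perturbation. The precise statement is
\begin{equation}\label{key}
\|RJf-JR_0f\|\leq C\|\Lambda^{-\rho}f\|,\qquad \rho=\min\Big\{2,\frac m{m-2}\Big\}>1,
\end{equation}
where $\rho=2$ for $m=2$. The remaining motions of the cusp need not be short-range. However, they contribute a compact operator, which we include in the unperturbed operator and on which we let the conjugate operator of Mourre theory vanish.

Several ingredients are borrowed. Comparison with the resolvent of an operator in fewer variables is the method of \cite{DS}. Approximation of the gradient by a field of rotations is standard for thin structures \cite{FJM,Gr}, as is the cell problem \eqref{D}. Weighted Korn inequalities in peaks go back to \cite{Na}. The reduction of a degenerate operator of higher order to a short-range one by a Liouville transformation follows D.~R.~Yafaev \cite[Section~4]{Ya}.

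\medskip

{\bf 1.4.}
Section~2 contains Korn inequalities, and Section~3 the reduction of dimension. The operator $B$ is studied in Section~4. In Section~5 we prove \eqref{key} and parts (i), (ii) of Theorem~\ref{main}. Section~6 is devoted to wave operators and large times.

\medskip

{\bf 1.5.}
We write $F\lesssim G$ for $F\leq CG$, and $F\asymp G$ if also $G\lesssim F$. The symbol $\|\cdot\|$ denotes $L^2$ norms, with the measure $\mu$ for functions of $z$. We put $\|v\|_1^2=\mathfrak a[v]+\|v\|^2$. Vectors $Y\in\R^p$ are identified with $(Y,0)\in\R^{p+q}$, and $\mathbf e_\alpha$ are the coordinate vectors of $\R^q$. The index $i$ runs over all $p+q$ directions, the columns of $\nabla v$ are the partial derivatives of $v$, and repeated indices are summed. The spectral measure of a self-adjoint operator $T$ is $E_T$. The number $r_0$ is so small that $\Omega$ coincides with the cusp, and $\mathbf C$ is constant, near the closure of $\Pi_{2r_0}$. By \eqref{hg}, on $K_{r_0}$ we have
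\begin{equation}\label{small}
|\nabla h|+|\nabla g|\lesssim h/|z|\lesssim h^{1/2}\lesssim\Lambda^{-\rho},\qquad
|\nabla^2g|\lesssim\begin{cases}\Lambda^{-2},&m>2,\\ 1,&m=2.\end{cases}
\end{equation}
All operators in Sections~2 and 3 are real, so there we work with real functions.

\section{Korn inequalities in a cusp}

{\bf 2.1.}
Korn's inequality for Lipschitz domains (see \cite{OSY}) and Rellich's theorem show that, for every $r>0$,
\begin{equation}\label{loc}
\cV\to H^1(\Omega\setminus\overline{\Pi_r})\ \text{ is bounded},\qquad
\cV\to L^2(\Omega\setminus\Pi_r)\ \text{ is compact}.
\end{equation}
We also use Hardy's inequality
\begin{equation}\label{hardy}
\int_0^{r_0}r^a|F|^2dr\lesssim\int_0^{r_0}r^{a+2}|F'|^2dr+\int_{r_0/2}^{r_0}|F|^2dr,\qquad a>-1,
\end{equation}
in which the last term can be omitted if $F(r_0)=0$.

Put $Y=(y-g(z))/h(z)$, and let $\la F\ra(z)$ be the mean of $F$ over $Y\in\omega$. The derivative in $z_\alpha$ at fixed $Y$ is
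\begin{equation}\label{hat}
\hat\pa_\alpha=\pa_\alpha+b_\alpha\cdot\nabla_y,\qquad b_\alpha=\pa_\alpha g+Y\pa_\alpha h=O(h/|z|).
\end{equation}

\begin{lemma}\label{korn}
For every $v\in\cV$ there is a smooth function $S$ on $K_{r_0}$, with values in skew matrices of order $p+q$, such that
\begin{equation}\label{k1}
\|\nabla v-S\|+\|h\nabla S\|+\||z|^{-1}hS\|\lesssim\|v\|_1 .
\end{equation}
Moreover, if $v^\perp$ is defined by $v=\la v\ra+hSY+v^\perp$, then
\begin{equation}\label{k2}
\|h^{-1}v^\perp\|+\|\pa_\alpha\la v\ra-S\mathbf e_\alpha\|\lesssim\|v\|_1 .
\end{equation}
The norms on the left are taken over $\Pi_{r_0}$.
\end{lemma}

\begin{proof}
For $z\in K_{r_0}$ let $Q(z)$ be the part of the cusp lying over the ball $|z'-z|<h(z)$, and let $Q'(z)$ be the part over $|z'-z|<h(z)/4$. After a translation and a dilation by $1/h(z)$, the cell $Q(z)$ is the image of $\omega\times\{|s|<1\}$ under a map which is $C^1$-close to the identity, because $\nabla h$ and $\nabla g$ are small. Korn's inequality is stable under such maps. Hence there is a constant skew matrix $S_z$ such that
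\[
\int_{Q(z)}|\nabla v-S_z|^2\lesssim\int_{Q(z)}|\ep(v)|^2
\]
uniformly in $z$. Choose $\eta\in C_0^\infty(\{|s|<1/2\})$ with $\int\eta=1$ and put
\[
S(z)=\tfrac12\int h(z)^{-q}\,\eta\big((z'-z)/h(z)\big)\la\nabla v-\nabla v^\top\ra(z')\,dz'.
\]
The gradient of the kernel in $z$ is $O(h^{-q-1})$ and has integral zero. Therefore on $Q'(z)$ the function $|S-S_z|^2+h^2|\nabla S|^2$ is bounded by a constant times the mean of $|\nabla v-S_z|^2$ over $Q(z)$. It follows that
\[
\int_{Q'(z)}\big(|\nabla v-S|^2+h^2|\nabla S|^2\big)\lesssim\int_{Q(z)}|\ep(v)|^2 .
\]
Since $h$ varies slowly, $\Pi_{r_0}$ can be covered by cells $Q'(z_l)$ such that the $Q(z_l)$ have bounded overlap. Summation bounds the first two terms in \eqref{k1}. For the third term apply \eqref{hardy} to $S$ along rays, with $a=m(p+2)+q-3$, and use \eqref{loc}.

We have $\la v^\perp\ra=0$, and $\nabla_yv^\perp$ consists of columns of $\nabla v-S$. So the bound on $v^\perp$ is Poincar\'e's inequality on the cross-sections. Finally, \eqref{hat} and $\la Y\ra=0$ give
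\[
\pa_\alpha\la v\ra=\la\hat\pa_\alpha v\ra=S\mathbf e_\alpha+S\pa_\alpha g+\la(\nabla v-S)(\mathbf e_\alpha+b_\alpha)\ra .
\]
The last two terms are controlled by \eqref{k1}, since $|\nabla g|\lesssim h/|z|$.
\end{proof}

{\bf 2.2.}
Write $v=(v_y,v_z)$. Then $J^*v=\la v_y\ra$ on $K_{r_0}$, and $JJ^*$ is an orthogonal projection. The next lemma shows that only the mean transversal displacement can create essential spectrum.

\begin{lemma}\label{comp}
The operator $(1-JJ^*)R$ is compact.
\end{lemma}

\begin{proof}
By \eqref{loc} it suffices to show that $\|(1-JJ^*)v\|_{L^2(\Pi_r)}\lesssim r\|v\|_1$ for $r<r_0$. Let $\|v\|_1=1$. On $\Pi_r$ we have
\[
(1-JJ^*)v=(0,\xi)+hSY+v^\perp,\qquad \xi=\la v_z\ra .
\]
The last two terms are $O(r)$ by Lemma~\ref{korn}. Since $S$ is skew, \eqref{k2} also shows that the symmetric gradient of the field $\xi:K_{r_0}\to\R^q$ is bounded in $L^2(\mu)$.

Put $r_l=2^{-l}r_0$, $O_l=\{z\in K:r_l/4<|z|<r_l\}$ and $\tau=(mp+q)/2>1$. Then $\mu(O_l)\asymp r_l^{2\tau}$. By the Korn and Poincar\'e inequalities on $O_l$, there are rigid motions $a_l+M_lz$ of $\R^q$ whose root mean square distance from $\xi$ on $O_l$ is $O(r_l^{1-\tau})$. Comparing them on $O_l\cap O_{l+1}$, we get
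\[
|a_l-a_{l+1}|+r_l|M_l-M_{l+1}|\lesssim r_l^{1-\tau}.
\]
Since $a_0$ and $M_0$ are bounded and $\tau>1$, this gives $|a_l|+r_l|M_l|\lesssim r_l^{1-\tau}$. Thus $\|\xi\|_{L^2(O_l,\mu)}\lesssim r_l$, and it remains to sum over $l$.
\end{proof}

\section{Reduction of dimension}

{\bf 3.1.}
We begin with the problem \eqref{D}. By the Korn and Poincar\'e inequalities on $\omega$, the functions $e(0,\Theta,X)$ form a closed subspace of $L^2(\omega)$. Hence the minimum is attained, and minimizers $\Theta[\kappa]$, $X[\kappa]$ can be chosen linear in $\kappa$. Put
\[
\mathsf E[\kappa]=e(\kappa,\Theta[\kappa],X[\kappa]),\qquad \Sigma[\kappa]=\mathbf C\mathsf E[\kappa].
\]
The tensor $\cD$ is positive definite, because $|e|^2\geq\sum_{\alpha,\beta}|Y_j\kappa_{j\alpha\beta}|^2$.

\begin{lemma}\label{cell}
Let $\Sigma=\Sigma[\kappa]$. For all $X\in H^1(\omega;\R^{p+q})$ and all skew $\Theta$,
\begin{equation}\label{euler}
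\la\Sigma_{ij}\pa_jX_i\ra=0,\qquad \la\Sigma_{j\alpha}(\Theta Y)_j\ra=0 .
\end{equation}
Moreover,
\begin{equation}\label{moment}
\la Y_j\Sigma_{\alpha\beta}\ra=-(\cD\kappa)_{j\alpha\beta},\qquad \la\Sigma\ra=0 .
\end{equation}
\end{lemma}

\begin{proof}
Relations \eqref{euler} are the Euler equations for \eqref{D}. They imply that $\cD\kappa\cdot\kappa'=\la\Sigma[\kappa]:e(\kappa',0,0)\ra$, which is the first formula in \eqref{moment}. Taking linear $X$, we see that only the entries $\la\Sigma_{\alpha\beta}\ra$ of $\la\Sigma\ra$ can be nonzero. The same entries of $\la\mathsf E\ra=\mathbf C^{-1}\la\Sigma\ra$ vanish by \eqref{e}, since $\la Y\ra=0$. Thus $\mathbf C^{-1}\la\Sigma\ra:\la\Sigma\ra=0$, and so $\la\Sigma\ra=0$.
\end{proof}

{\bf 3.2.}
For functions $w$ on $K_{r_0}$ put
\[
w_{[l]}=h^{l/2}|\nabla^lw|,\qquad N_s(w)=\sum_{l=0}^4\|\Lambda^sw_{[l]}\|_{L^2(K_{r_0},\mu)} .
\]
Note that $\|\Lambda^s\cB w\|\lesssim N_s(w)$, and that $h^{l/2}\nabla^l\Lambda$ is bounded for $l\geq1$.

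\begin{theorem}\label{red}
If $N_0(w)<\infty$ and $w$ vanishes near $|z|=r_0$, then
\begin{equation}\label{red1}
\|RJ(\cB+1)w-Jw\|\lesssim N_{-\rho}(w).
\end{equation}
\end{theorem}

Cutting off by functions of $\Lambda/L$ with $L\to\infty$ and mollifying, we may suppose that $w\in C_0^\infty(K_{r_0};\R^p)$. Write $N=N_{-\rho}(w)$. The proof consists of two lemmas. The first provides a displacement with the expected strain.

\begin{lemma}\label{ans}
There is $U\in H^1(\Omega)$, vanishing outside $\Pi_{r_0}$, such that
\[
\|U-Jw\|+\|\ep(U)-h\mathsf E[\nabla^2w](Y)\|\lesssim N .
\]
\end{lemma}

\begin{proof}
For a peak put $\theta(z)=\Theta[w'(z)]$ and $\zeta(z)=\int_z^{r_0}g'\cdot w'\,ds$. For a beak put $\theta=0$ and $\zeta_\alpha=-w\,\pa_\alpha g$. Let $\phi_\alpha=\pa_\alpha w-\theta\pa_\alpha g$. Define $U=U^0+U^1$ by
\[
U^0_y=w+\theta(y-g),\qquad U^0_\alpha=\zeta_\alpha-\phi_\alpha\cdot(y-g),\qquad U^1=h^2X[\nabla^2w](Y).
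\]
Near the tip $U$ is constant, so $U\in H^1(\Omega)$. Apart from $\zeta$, the root mean square of $U-Jw$ over a cross-section is $O(h^{1/2}w_{[1]}+hw_{[2]})$. For a beak $|\zeta|\lesssim h^{1/2}|w|$. For a peak \eqref{hardy} gives $\|\zeta\|\lesssim\|zg'\cdot w'\|\lesssim\|h^{1/2}w_{[1]}\|$. Thus $\|U-Jw\|\lesssim N$ by \eqref{small}.

Since $\theta$ is skew, direct differentiation gives
\[
\ep_{jk}(U^0)=0,\qquad 2\ep_{j\alpha}(U^0)=h(\Theta[\nabla^2w]Y)_j,\qquad
\ep_{\alpha\beta}(U^0)=-hY\cdot\pa_\alpha\pa_\beta w+\delta_{\alpha\beta}^*,
\]
where $\delta^*=hY\cdot(\theta g')'$ for a peak and $\delta^*_{\alpha\beta}=-w\,\pa_\alpha\pa_\beta g$ for a beak. In the first case $|\delta^*|\lesssim h^{1/2}(w_{[1]}+w_{[2]})$. In the second case $|\delta^*|\lesssim\Lambda^{-2}|w|$.

Next, $\nabla_yU^1=h\nabla_YX[\nabla^2w]$. By \eqref{e}, this term and the leading terms of $\ep(U^0)$ add up to $h\mathsf E[\nabla^2w]$. The remaining derivatives are
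\[
\pa_\alpha U^1=2h\,\pa_\alpha h\,X[\nabla^2w]+h^2X[\pa_\alpha\nabla^2w]-h\,b_\alpha\cdot\nabla_YX[\nabla^2w].
\]
Their root mean square over a cross-section is $O(h^{1/2}(w_{[2]}+w_{[3]}))$. It remains to use \eqref{small}.
\end{proof}

The second lemma says that the corresponding stress nearly balances the force $J\cB w$.

\begin{lemma}\label{bal}
Let $\sigma=h\Sigma[\nabla^2w](Y)$. For every $v\in\cV$,
\[
\Big|\int_{\Pi_{r_0}}\sigma:\ep(v)\,dy\,dz-(J\cB w,v)\Big|\lesssim N\|v\|_1 .
\]
\end{lemma}

\begin{proof}
We have $\sigma:\ep(v)=\sigma_{ij}\pa_jv_i+\sigma_{i\alpha}\pa_\alpha v_i$. By \eqref{euler}, the first term integrates to zero over almost every cross-section. To treat the second, apply \eqref{hat} to the decomposition of Lemma~\ref{korn}:
\begin{equation}\label{dv}
\pa_\alpha v=\big(\pa_\alpha\la v\ra-S\pa_\alpha g\big)-(\nabla v-S)b_\alpha+\hat\pa_\alpha v^\perp+h(\pa_\alpha S)Y .
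\end{equation}
The first term on the right does not depend on $Y$. It contributes nothing, since $\la\Sigma\ra=0$. The second contributes $O(\|h^{1/2}w_{[2]}\|\|v\|_1)$ by \eqref{k1}. For the third we use $dy\,dz=h^pdY\,dz$ and integrate by parts at fixed $Y$:
\[
\int h^{p+1}\Sigma_{i\alpha}[\nabla^2w]\,\hat\pa_\alpha v_i^\perp\,dY\,dz
=-\int\Sigma_{i\alpha}\big[\pa_\alpha(h^{p+1}\nabla^2w)\big]v_i^\perp\,dY\,dz .
\]
By \eqref{k2} this is $O(\|h^{1/2}(w_{[2]}+w_{[3]})\|\|v\|_1)$.

The last term of \eqref{dv} contributes
\[
I=\int h^2\la\Sigma_{i\alpha}[\nabla^2w]Y_j\ra\,\pa_\alpha S_{ij}\,d\mu .
\]
The part of this sum where $i$ is a $y$-index vanishes. Indeed, the matrix $(\pa_\alpha S_{kj})$ is zero if $p=1$, and for $q=1$ the second equation \eqref{euler} applies. In the other part we use \eqref{moment} and $S_{\beta j}=-S_{j\beta}$, and then integrate by parts. This gives
\[
I=-\int F_{j\beta}S_{j\beta}\,d\mu,\qquad F_{j\beta}=h^{-p}\pa_\alpha\big(h^{p+2}(\cD\nabla^2w)_{j\alpha\beta}\big).
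\]
Here $|F|\lesssim h^{1/2}(w_{[2]}+w_{[3]})$, so $\|F\|\lesssim N$. By \eqref{k2} we can replace $S_{j\beta}$ by $\pa_\beta\la v_j\ra$ with an error $O(N\|v\|_1)$. Finally,
\[
-\int F_{j\beta}\,\pa_\beta\la v_j\ra\,d\mu=\int\cB w\cdot\la v_y\ra\,d\mu=(J\cB w,v). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
Let $u=RJ(\cB+1)w$. For $v\in\cV$, the two lemmas give
\[
\mathfrak a(U-u,v)+(U-u,v)=\mathfrak a(U,v)-(J\cB w,v)+(U-Jw,v)=O(N\|v\|_1).
\]
Taking $v=U-u$, we obtain $\|U-u\|_1\lesssim N$. Since $\|U-Jw\|\lesssim N$, \eqref{red1} follows.
\end{proof}

\section{Degenerate operators of fourth order}

{\bf 4.1.}
Here we define $B$ and collect its properties. For a beak we extend $h$ to $K$ by homogeneity, and we extend $\Lambda$ from $K_{r_0}$ to a smooth function $\Lambda\geq1$ on $K$ which equals $1$ for $|z|\geq1$. A compact interval $I\subset(0,1)$ is called \emph{admissible} if it contains no point $(1+\lambda)^{-1}$ with $\lambda\in\cT$.

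\begin{proposition}\label{model}
The operators $B\geq0$ and $R_0=(B+1)^{-1}$ defined below have the following properties.
\begin{enumerate}[\rm(i)]
\item $B$ is absolutely continuous, with the spectrum and multiplicity described in Theorem~\ref{main}{\rm(iii)}.
\item For $f\in\cH_0$ and $|s|\leq2$,
\[
\|\Lambda^sR_0f\|+N_s(R_0f)\lesssim\|\Lambda^sf\|,\qquad \|(B-\cB)R_0f\|\lesssim\|\Lambda^{-2}f\| .
\]
\item For every $r>0$ the operator $1_{\{|z|>r\}}R_0$ is compact.
\item There is a self-adjoint operator $G_0$ with $\Dom\Lambda^2\subset\Dom G_0^2$ such that $R_0(\tau)=e^{i\tau G_0}R_0e^{-i\tau G_0}$ is of class $C^2$ in norm and, for every admissible $I$,
\[
E_{R_0}(I)R_0'(0)E_{R_0}(I)\geq c_IE_{R_0}(I),\qquad c_I>0 .
\]
\end{enumerate}
\end{proposition}

In both geometries $G_0$ has the form
\begin{equation}\label{G}
G_\varphi=\tfrac12(\varphi D_k+D_k\varphi),\qquad D_k=-i\,d/dk,
\end{equation}
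in a space of vector functions of $k\in\R$. Here $\varphi$ is real, smooth and bounded with all its derivatives. The operator \eqref{G} is essentially self-adjoint on $C_0^\infty$, and its domain consists of those $f$ for which the distribution $G_\varphi f$ is in $L^2$. In particular, $H^l\subset\Dom G_\varphi^l$. Conjugation by $e^{i\tau G_\varphi}$ composes a multiplier $F(k)$ with the flow of the vector field $\varphi$. The derivative at $\tau=0$ is $\varphi F'$.

\medskip

{\bf 4.2.}
Let the cusp be a peak. We use the variable \eqref{x}, for which $1+x\asymp\Lambda$, and the Liouville transformation
\[
(\mathrm Lw)(x)=|\omega|^{1/2}h(z)^\vartheta w(z),\qquad \vartheta=p/2+1/4 .
\]
It maps $\cH_0$ unitarily onto $L^2(\R_+;\C^p)$. Put $\gamma=h'h^{-1/2}$. Then $\pa_z=-h^{-1/2}\pa_x$ and $\pa_xh=-\gamma h$, whence
\[
M:=\mathrm L\,h\pa_z^2\,\mathrm L^{-1}=\big(\pa_x+(\vartheta+\tfrac12)\gamma\big)(\pa_x+\vartheta\gamma),\qquad
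\mathrm L\cB\mathrm L^{-1}=\cD M^+M ,
\]
where $M^+$ is the formal adjoint.

In case (a), \eqref{hg} gives $\pa_x^l\gamma=O((1+x)^{-1-l})$. The terms of third order in $M^+M$ cancel. Every remaining term of lower order contains a derivative of $\gamma$ or at least two factors $\gamma$. In case (b), the function $\gamma-2$ and its derivatives are $O(e^{-x})$. So in both cases
\begin{equation}\label{liou}
\mathrm L\cB\mathrm L^{-1}=\cD Q(D_x)+\sum_{l=0}^3O\big((1+x)^{-2}\big)\pa_x^l ,
\end{equation}
where
\[
Q(k)=k^4\ \text{ in case (a)},\qquad Q(k)=\big(k^2+(p+\tfrac12)^2\big)\big(k^2+(p+\tfrac32)^2\big)\ \text{ in case (b)}.
\]
We identify $L^2(\R_+)$ with the odd functions on $\R$ and define
\begin{equation}\label{Bpeak}
B=\mathrm L^{-1}\cD Q(D_x)\mathrm L .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{model} for a peak]
The Fourier transform turns $B$ into multiplication by $\cD Q(k)$ on odd functions of $k$. Since $Q'(k)>0$ for $k>0$, this proves (i). Since $\gamma$ and its derivatives are bounded,
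\[
N_s(w)\asymp\sum_{l=0}^4\|(1+x)^s\pa_x^l\mathrm Lw\| .
\]
The multipliers $k^l(\cD Q(k)+1)^{-1}$, $l\leq4$, are bounded with all derivatives. Hence they act boundedly in $L^2$ with any power weight in $x$. Together with \eqref{liou} this gives (ii), and (iii) follows by Rellich's theorem.

For (iv) take $G_0=G_\varphi$ with $\varphi(k)=-k(1+k^2)^{-1}$. Its unitary group preserves odd functions. The Fourier transform maps $\Dom\Lambda^2$ into $H^2\subset\Dom G_0^2$. In an eigenbasis of $\cD$, the operator $R_0'(0)$ is multiplication by the functions $\varphi(k)\pa_k(d_jQ(k)+1)^{-1}$, which are positive for $k\neq0$. If $I$ is admissible, the set where $(d_jQ(k)+1)^{-1}\in I$ is a compact subset of $\R\setminus\{0\}$. This proves (iv).
\end{proof}

{\bf 4.3.}
Let now the cusp be a beak. We define $B$ by the closure of the form
\[
\mathfrak b[w]=\int_Kh^2\,\cD\nabla^2w\cdot\overline{\nabla^2w}\,d\mu,\qquad w\in C_0^\infty(K).
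\]
Hardy's inequality along rays, applied twice, gives
\begin{equation}\label{h2}
\|h\nabla^2w\|^2+\||z|^{m-1}\nabla w\|^2+\||z|^{m-2}w\|^2\lesssim\mathfrak b[w].
\end{equation}
Integration by parts then gives
\begin{equation}\label{h3}
\|h^{1/2}\nabla w\|^2\lesssim\big(\|h\nabla^2w\|+\||z|^{m-1}\nabla w\|\big)\|w\|\lesssim\mathfrak b[w]+\|w\|^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{model} for a beak]
Since $m>2$, statement (iii) follows from \eqref{h2} and Rellich's theorem. Inequality \eqref{h2} also shows that $\Ker B=\{0\}$.

For (ii) consider the weight $W=(L+\Lambda)^s(1+\epsilon\Lambda)^{-s}$, where $L\geq1$ and $0<\epsilon\leq1/L$. Both $W$ and $W^{-1}$ are bounded, and $h^{l/2}|\nabla^lW^{\pm1}|\leq CL^{-1}W^{\pm1}$ for $l=1,2$, uniformly in $\epsilon$. By \eqref{h3}, multiplication by $W^{\pm1}$ preserves the form domain and
\[
|\mathfrak b(W^{-1}u,Wu)-\mathfrak b[u]|\leq CL^{-1}(\mathfrak b[u]+\|u\|^2).
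\]
For $u=WR_0f$ we have $\mathfrak b(W^{-1}u,Wu)+\|u\|^2=(Wf,u)$. So $\|u\|\leq2\|Wf\|$ if $L$ is large. Letting $\epsilon\to0$, we obtain $\|\Lambda^sR_0f\|\lesssim\|\Lambda^sf\|$.

On the ball of radius $h(z)^{1/2}$ about a point $z\in K_{r_0}$, the functions $h$ and $\Lambda$ are comparable to their values at the centre. After scaling this ball to the unit one, $\cB$ becomes uniformly elliptic with uniformly smooth coefficients. Interior estimates for the equation $(\cB+1)R_0f=f$, summed over a covering by such balls, give the bound on $N_s(R_0f)$. Since $BR_0f=\cB R_0f$, (ii) is proved.

The dilations $(\mathrm U_\tau w)(z)=e^{\tau(m+q)/2}w(e^\tau z)$ are unitary in $\cH_0$ and satisfy $\mathrm U_\tau^*B\mathrm U_\tau=e^{-(2m-4)\tau}B$. Hence $\ln B$ and $\mathrm U_\tau$ obey the Weyl relations. By the Stone--von Neumann theorem,
\[
\cH_0\cong L^2(\R;\mathfrak n),\qquad B\cong e^k,
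\]
for some Hilbert space $\mathfrak n$, and the generator $-i(z\cdot\nabla+(m+q)/2)$ of the dilations becomes a nonzero multiple of $D_k$. In particular, $B$ is absolutely continuous, with spectrum $[0,\infty)$ of multiplicity $\dim\mathfrak n$.

On $K_{r_0}$ we have $|z|\asymp\Lambda h^{1/2}$. Using (ii) there and \eqref{h2} outside $K_{r_0}$, we can bound $|z|\nabla R_0f$ and $|z|^2\nabla^2R_0f$. It follows that
\begin{equation}\label{reg}
R_0\Lambda^{-l}:\cH_0\to H^l(\R;\mathfrak n)\ \text{ is bounded},\qquad l=1,2 .
\end{equation}
Take $G_0=G_\varphi$ with $\varphi(k)=-(1+e^k)^{-1}$. Then $R_0=-\varphi$ and $R_0'(0)=e^k(1+e^k)^{-3}>0$. If $f\in\Dom\Lambda^2$, then $u=\varphi f\in H^2$ by \eqref{reg}. Therefore
\[
G_\varphi f=D_ku+\tfrac i2(\varphi'/\varphi)u\in H^1\subset\Dom G_\varphi .
\]
This proves (iv).

It remains to show that $\dim\mathfrak n=\infty$. Suppose the contrary. Then for each compact $I\subset(0,\infty)$ the operator $E_B(I)(B+1)(1+D_k^2)^{-1/2}$ is Hilbert--Schmidt. By \eqref{reg}, so is $E_B(I)\Lambda^{-1}$.

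Choose disjoint balls in $K_{r_0}$ with centres $z_l$ and radii $h(z_l)^{1/2}$. A small dyadic annulus $|z|\asymp r$ can accommodate at least $c\Lambda(r)^q$ of them. Since $q\geq2$, we can arrange that $\sum_l\Lambda(z_l)^{-2}=\infty$. Let $v_l$ be the copies of a fixed nonzero test function scaled to these balls. Then
\[
\mathfrak b[v_l]\asymp\|v_l\|^2,\qquad \|Bv_l\|\asymp\|v_l\|,\qquad \|B^2v_l\|\lesssim\|v_l\| .
\]
So the unit vectors $u_l=Bv_l/\|Bv_l\|$ satisfy $\|B^{\pm1}u_l\|\leq C$. Hence $\|E_B(I)u_l\|\geq1/2$ for some compact $I\subset(0,\infty)$ and all $l$. The vectors $\Lambda u_l/\|\Lambda u_l\|$ are orthonormal, and therefore
\[
\|E_B(I)\Lambda^{-1}\|_{HS}^2\geq\sum_l\frac{\|E_B(I)u_l\|^2}{\|\Lambda u_l\|^2}\geq c\sum_l\Lambda(z_l)^{-2}=\infty .
\]
This is a contradiction.
\end{proof}

\section{Spectral results}

{\bf 5.1.}
We first combine the two preceding sections.

\begin{theorem}\label{res}
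Estimate \eqref{key} holds for all $f\in\cH_0$.
\end{theorem}

\begin{proof}
Let $w=R_0f$. Choose a smooth $\chi$ with $\chi(z)=1$ for $|z|\leq r_0/4$ and $\chi(z)=0$ for $|z|\geq r_0/2$. On $K_{r_0}$ we have
\[
f=(\cB+1)(\chi w)+f_1,\qquad f_1=(B-\cB)w+(\cB+1)\big((1-\chi)w\big).
\]
The function $\Lambda$ is bounded where $\chi\neq1$. So Proposition~\ref{model}(ii) gives
\[
\|Jf_1\|+\|(1-\chi)w\|+N_{-\rho}(\chi w)\lesssim\|\Lambda^{-\rho}f\| .
\]
It remains to apply Theorem~\ref{red} to $\chi w$.
\end{proof}

We now place $R$ and $R_0$ in one space. Let $\mathcal K=\cH\oplus\Ker J$. The second summand is zero for a peak, and for a beak it consists of the functions supported in $|z|\geq r_0$. The map $f\mapsto(Jf,1_{\{|z|\geq r_0\}}f)$ is an isometry of $\cH_0$ into $\mathcal K$. We identify $\cH_0$ with its image and denote by $P$ the orthogonal projection onto it. Then
\[
\mathcal K=\cH\oplus\Ker J=\cH_0\oplus\cH_1,\qquad \cH_1=(1-JJ^*)\cH .
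\]
With respect to the first decomposition put $T=R\oplus0$. With respect to the second put
\[
T_0=R_0\oplus T_1,\qquad G=G_0\oplus0,\qquad\text{where }\ T_1=(1-P)T|_{\cH_1}.
\]
The operator $T_1$ is compact by Lemma~\ref{comp}. Write $\Gamma=(1+G^2)^{1/2}$. By Proposition~\ref{model}(iv) and interpolation,
\begin{equation}\label{GL}
\Gamma^s\Lambda^{-s}P\ \text{ is bounded for }0\leq s\leq2 .
\end{equation}

\begin{lemma}\label{V}
The operator $V=T-T_0$ is compact. The operators $\Gamma^\rho V$ and $\Gamma^{\rho/2}V\Gamma^{\rho/2}$ are bounded.
\end{lemma}

\begin{proof}
For $f\in\cH_0$ we have $Vf=(RJf-JR_0f,\,-1_{\{|z|\geq r_0\}}R_0f)$. By Theorem~\ref{res} and Proposition~\ref{model}(ii), $\|Vf\|\lesssim\|\Lambda^{-\rho}f\|$. Passing to adjoints, we see that $\Lambda^\rho PV$ is bounded. In particular, $\|1_{\{|z|\leq r\}}PV\|\to0$ as $r\to0$.

The operator $1_{\{|z|>r\}}PV=1_{\{|z|>r\}}(PT-R_0P)$ is compact by \eqref{loc} and Proposition~\ref{model}(iii). So $PV$ is compact. Since $(1-P)V(1-P)=0$, the operator $V=PV+(PV(1-P))^*$ is compact too.

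Finally, $\Gamma=1$ on $\cH_1$. Hence $\Gamma^\rho V=\Gamma^\rho PV+(1-P)V$ is bounded by \eqref{GL}. The last assertion follows by interpolation between this operator and its adjoint.
\end{proof}

{\bf 5.2.}
We use Mourre's theorem \cite{Mo} in the following form. It is contained in \cite[Sections~7.2--7.4]{ABG}, since \eqref{C11} implies that $T$ is of class $\mathcal C^{1,1}(G)$.

\begin{theorem}\label{mourre}
Let $G$ and $T$ be self-adjoint, with $T$ bounded. Put $T(\tau)=e^{i\tau G}Te^{-i\tau G}$, and suppose that for some $\rho>1$
\begin{equation}\label{C11}
\|T(2\tau)-2T(\tau)+T\|=O(|\tau|^\rho),\qquad\tau\to0 .
\end{equation}
Then $T(\tau)$ is of class $C^1$ in norm. Suppose also that for an open interval $I$, some $c>0$ and a compact operator $Z$,
\begin{equation}\label{ME}
E_T(I)T'(0)E_T(I)\geq cE_T(I)+Z .
\end{equation}
Then $T$ has finitely many eigenvalues in $I$, counted with multiplicity, and no singular continuous spectrum in $I$. For $s>1/2$ the operators
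\[
(1+G^2)^{-s/2}(T-\nu\mp i\epsilon)^{-1}(1+G^2)^{-s/2}
\]
converge weakly as $\epsilon\to+0$ and are uniformly bounded, for $\nu$ in compact subsets of $I$ free of eigenvalues.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i), (ii)}]
The function $T_0(\tau)=R_0(\tau)\oplus T_1$ is of class $C^2$. Put $\Delta=e^{i\tau G}-1$. Then
\[
\|V(2\tau)-2V(\tau)+V\|\leq\|\Delta^2V\|+2\|\Delta V\Delta^*\|+\|V\Delta^{*2}\| .
\]
Since $\|\Delta\Gamma^{-\rho/2}\|\leq2|\tau|^{\rho/2}$, Lemma~\ref{V} shows that the right-hand side is $O(|\tau|^\rho)$. Thus $V$, $T_0$ and $T$ satisfy \eqref{C11}. The operator $V'(0)$ is compact, being a norm limit of compact operators.

Let $\phi$ be a real continuous function supported in an admissible interval. The operators $\phi(T)-\phi(T_0)$ and $\phi(T_1)$ are compact. So, modulo compact operators, Proposition~\ref{model}(iv) gives
\[
\phi(T)T'(0)\phi(T)\equiv\phi(R_0)R_0'(0)\phi(R_0)\oplus0\geq c\,\phi(R_0)^2\oplus0\equiv c\,\phi(T)^2 .
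\]
Hence \eqref{ME} holds for $T$ on the interior of every admissible interval. The same is true for $T_0$.

By Weyl's theorem $T$ and $T_0$ have the same essential spectrum. Away from zero, the spectral parts of $T$ are those of $R=(A+1)^{-1}$. So (i) follows from Theorem~\ref{mourre} and Proposition~\ref{model}(i). For (ii) we may take $s\leq2$. The operator $\Lambda$ in $\cH$ commutes with $JJ^*$, so $\Gamma^s\Lambda^{-s}$ is bounded on $\cH$ by \eqref{GL}. It remains to use the identity
\[
(A-\zeta)^{-1}=-\nu-\nu^2(R-\nu)^{-1},\qquad \nu=(1+\zeta)^{-1}. \qedhere
\]
\end{proof}

\begin{remark}\label{emb}
The usual symmetry argument produces embedded eigenvalues. Suppose that $\Omega$ and $\mathbf C$ are invariant under $(y,z)\mapsto(-y,z)$. The fields with $v_y$ odd and $v_z$ even in $y$ form a subspace which reduces $A$ and lies in $\Ker J^*$. By Lemma~\ref{comp}, $R$ is compact on it. So $A$ has an unbounded sequence of eigenvalues.
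\end{remark}

\section{Wave operators and large times}

{\bf 6.1.}
We apply the method of smooth perturbations of T.~Kato and R.~Lavine; see \cite[Section~XIII.7]{RS}.

\begin{proof}[Proof of Theorem~\ref{wave} and of Theorem~\ref{main}{\rm(iii)}]
Let $I$ be an admissible interval containing no eigenvalues of $T$ or $T_0$. Choose a real $\psi\in C_0^\infty(\R)$ with $\psi(\nu)=(\nu^{-1}-1)^{1/2}$ near $I$. Then $\psi(T)=\sqrt A$ on $\Ran E_T(I)\subset\cH$, and $\psi(T_0)=\sqrt B$ on $\Ran E_{T_0}(I)\subset\cH_0$. Put $s=\rho/2\in(1/2,1]$.

The commutators of $T$ and $T_0$ with $G$ are bounded. Hence $\|\Gamma^se^{i\tau T}\Gamma^{-s}\|\lesssim1+|\tau|$, by Duhamel's formula for $s=1$ and by interpolation for $s<1$. The same bound holds for $T_0$. In view of Lemma~\ref{V} and the formula
\[
e^{i\tau T}-e^{i\tau T_0}=i\int_0^\tau e^{i\sigma T}Ve^{i(\tau-\sigma)T_0}d\sigma,
\]
the Fourier representation of $\psi$ shows that
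\begin{equation}\label{psi}
\Gamma^s\big(\psi(T)-\psi(T_0)\big)\Gamma^s\ \text{ is bounded}.
\end{equation}

By Theorem~\ref{mourre} and Stone's formula, $\|\Gamma^{-s}E_T(I')\|^2\lesssim|I'|$ for all intervals $I'\subset I$. Since $\psi'\neq0$ on $I$, the same bound holds for the spectral measure of $\psi(T)$ restricted to $\Ran E_T(I)$. By Kato's criterion \cite[Theorem~XIII.25]{RS},
\begin{equation}\label{smooth}
\int_{-\infty}^\infty\|\Gamma^{-s}e^{-it\psi(T)}E_T(I)f\|^2dt\lesssim\|f\|^2 .
\end{equation}
This is also true for $T_0$. Differentiate the scalar product
\[
\big(e^{-it\psi(T_0)}E_{T_0}(I)f,\ e^{-it\psi(T)}E_T(I)\tilde f\big)
\]
in $t$ and use \eqref{psi}, \eqref{smooth} and the Schwarz inequality. The Cauchy criterion then shows that $E_T(I)e^{it\psi(T)}e^{-it\psi(T_0)}E_{T_0}(I)$ converges strongly as $t\to\pm\infty$.

Suppose that $f=\phi(T_0)f$, where $\phi$ is continuous and supported in $I$. The vectors $e^{-it\psi(T_0)}f$ tend weakly to zero, and $\phi(T)-\phi(T_0)$ is compact. So $(1-E_T(I))e^{-it\psi(T_0)}f\to0$. Consequently there are $f_\pm\in\Ran E_T(I)$ such that
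\begin{equation}\label{asym}
\|e^{-it\sqrt B}f-e^{-it\sqrt A}f_\pm\|_{\mathcal K}\to0,\qquad t\to\pm\infty .
\end{equation}
The roles of $T$ and $T_0$ can be interchanged in this argument. Thus every $f_\pm$ with $f_\pm=\phi(T)f_\pm$ corresponds to some $f\in\cH_0$.

The interiors of the intervals $I$ cover $(0,1)$ up to a countable set. So the vectors considered span dense subspaces of $\cH_0$ and $\cH^{(ac)}$. Since \eqref{asym} gives $\|f\|=\|f_\pm\|$, the maps $f\mapsto f_\pm$ extend to unitary operators from $\cH_0$ onto $\cH^{(ac)}$, and \eqref{asym} remains true. These operators intertwine the groups generated by $\sqrt B$ and $\sqrt A$. Projecting \eqref{asym} onto $\cH$, we find that $f_\pm=W_\pm f$. This proves Theorem~\ref{wave}. Theorem~\ref{main}(iii) now follows from Proposition~\ref{model}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hole}]
By Theorem~\ref{main}(i) the data lie in $\cH^{(ac)}$. By conservation of energy and density, we may suppose that their spectral support is a compact subset of $(0,\infty)$. Then $u(t)$ and $u_t(t)$ are bounded in $\cV$ and tend weakly to zero. By \eqref{loc} they tend to zero in $L^2(\Omega\setminus\Pi_{r/2})$.

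Let $\chi\geq0$ be smooth, equal to $1$ outside $\Pi_r$ and to $0$ on $\Pi_{r/2}$. The identity $\mathfrak a(u,\chi u)=(Au,\chi u)$ gives
\[
\int_\Omega\chi\,\mathbf C\ep(u):\overline{\ep(u)}\,dy\,dz\leq C_r\big(\|Au\|+\|u\|_1\big)\|u\|_{L^2(\Omega\setminus\Pi_{r/2})}\to0 . \qedhere
\]
\end{proof}

{\bf 6.2.}
For a supersharp peak the asymptotics is explicit. Let $\mathbf n_1,\dots,\mathbf n_p$ be orthonormal eigenvectors of $\cD$, and put $c_j=\sqrt{d_j}$.

\begin{theorem}\label{shape}
In case {\rm(a)}, for every $f\in\cH^{(ac)}$ there are $f_j^\pm\in L^2(\R_+)$ with $\sum_j\|f_j^\pm\|^2=\|f\|^2$ such that, as $t\to\pm\infty$,
\[
(e^{-it\sqrt A}f)(y,z)=\frac{h(z)^{-p/2-1/4}}{|\omega|^{1/2}}\sum_{j=1}^p\frac{e^{ix(z)^2/(4c_jt)}}{(2c_j|t|)^{1/2}}\,f_j^\pm\Big(\frac{x(z)}{2c_j|t|}\Big)\mathbf n_j+o(1).
\]
Here the main term is extended by zero outside $\Pi_{r_0}$, and the remainder tends to zero in $L^2(\Omega)$.
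\end{theorem}

\begin{proof}
By \eqref{asym} we may replace $e^{-it\sqrt A}f$ by $Je^{-it\sqrt B}W_\pm^*f$. By \eqref{Bpeak}, $\sqrt B=\mathrm L^{-1}\cD^{1/2}D_x^2\mathrm L$. It remains to apply to the odd extensions of the components of $\mathrm LW_\pm^*f$ the classical relation
\[
(e^{-itcD_x^2}\phi)(x)=(2ict)^{-1/2}e^{ix^2/(4ct)}\hat\phi\big(x/(2ct)\big)+o(1)\quad\text{in }L^2(\R). \qedhere
\]
\end{proof}

Since $x(z)\asymp z^{1-m/2}$ as $z\to0$, the wave is concentrated at a distance of order $|t|^{-2/(m-2)}$ from the tip, and it is asymptotically transversal. This is the behaviour predicted by the ray approximation of \cite{Mi}.

\end{document}
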